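\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\dif{{\mathord{{\rm d}}}}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\one{\mathbf{1}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title{Brunn--Minkowski inequalities for integer flows in planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barvinok asked whether the number of contingency tables satisfies the
Brunn--Minkowski inequality in the margins with no correction factor.
The same question arises for weighted tables and for integer flows.
We answer it affirmatively for all planar networks, allowing any number
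of supply vectors, any convex combination of them, varying capacities and
log-concave edge weights. On a surface of genus $g$ the inequality holds
when the $2g$ periods of the flow are also prescribed. The proof rests on a
coordinate-by-coordinate coupling, which gives a Pr\'ekopa--Leindler
inequality on $\mZ^n$ for any number of functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite directed graph, with loops and multiple edges
allowed. For a supply vector $b\in\mZ^V$, consider the integer solutions
$x\in\mZ^E$ of the flow equation
\begin{align}
(\p x)(v):=\sum_{e\text{ leaves }v}x_e-\sum_{e\text{ enters }v}x_e=b_v,
\quad v\in V.\label{Flow}
\end{align}
Each edge carries a weight $w_e:\mZ\to[0,\infty)$. Throughout, the weights
are log-concave: the support of $w_e$ is an interval of $\mZ$, and
\begin{align}
w_e(k)^2\geq w_e(k-1)w_e(k+1),\quad k\in\mZ.\label{LC}
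\end{align}
For lower and upper capacities $\alpha,\beta\in\mZ^E$, put
$$
N(b,\alpha,\beta):=\sum_{\p x=b,\ \alpha\leq x\leq\beta}\ \prod_{e\in E}w_e(x_e),
\qquad
N(b):=\sum_{\p x=b}\ \prod_{e\in E}w_e(x_e)\in[0,\infty].
$$
If $w_e=1_{[0,\infty)}$ and $G$ is acyclic, then $N(b)$ counts nonnegative
integer flows and is the Kostant partition function of $G$. If moreover $G$
is complete bipartite and directed from one side to the other, then $N(b)$
counts contingency tables with given margins.

Our subject is the inequality
\begin{align}
N(b)\geq\prod_{j=1}^mN(b_j)^{p_j},\qquad b=\sum_{j=1}^mp_jb_j,\label{BM}
\end{align}
where $b,b_1,\dots,b_m\in\mZ^V$ and $0\cdot\infty:=0$. Here and below,
$p_1,\dots,p_m$ are positive real numbers with sum $1$. For volumes of flow
polytopes, \eqref{BM} follows from the classical Brunn--Minkowski theorem.
Barvinok \cite{Ba} asked whether it holds for the number of contingency
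tables. For arbitrarily weighted tables, which include integer flows in
acyclic networks, he proved it up to a factor $M^{O(|V|)}$, where $M$ is the
sum of the entries of the table. The capacity bounds of Br\"and\'en, Leake
and Pak \cite{Br-Le-Pa} also give \eqref{BM} up to a factor that grows with
the network and the margins. Exact inequalities come from the theory of
Lorentzian polynomials (see \cite{HMMS,Me-Se}), but they concern supply
vectors on a line along which only two coordinates vary.

On a lattice, \eqref{BM} asks for more than log-concavity along lines.
Take the function on $\mZ^2$ that equals $1$ at $(0,0)$, $(2,1)$ and $(1,2)$,
equals $\frac12$ at their barycenter $(1,1)$, and vanishes elsewhere. It is
log-concave along every lattice line, yet it violates \eqref{BM} with $m=3$.
So, unlike in $\mR^n$, the case of many points cannot be reached by iterating
the case of two.

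Several discrete forms of the Pr\'ekopa--Leindler inequality are known.
The closest to this paper is due to Klartag and Lehec \cite{Kl-Le}:
for nonnegative functions on $\mZ^n$,
\begin{align}
f(x)g(y)\leq h\big(\lfloor\tfrac{x+y}{2}\rfloor\big)\,
k\big(\lceil\tfrac{x+y}{2}\rceil\big)\ \ \forall x,y
\quad\Longrightarrow\quad \sum f\,\sum g\leq\sum h\,\sum k,\label{KL}
\end{align}
where rounding acts on each coordinate. Gozlan, Roberto, Samson and Tetali
\cite{GRST} proved the one-dimensional case by entropy and monotone
coupling, and Halikias, Klartag and Slomka \cite{Ha-Kl-Sl} extended
\eqref{KL} to other pairs of maps. These results have two input functions.
Together with planar duality, \eqref{KL} is enough for the midpoint case
$m=2$, $p_1=p_2=\frac12$ of our theorem. A different approach adds a cube to
the Minkowski combination, as in \cite{Ig-Ye-Zv}. It allows arbitrary
coefficients, but the cube enlarges the polytope and thereby changes the
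count.

Here we treat any number of points at once. A planar flow is described by
an integer potential on the faces (see for instance \cite{Kh-Na-Kl}). We
couple $m$ random potentials one face at a time, in the manner of Knothe
\cite{Kn}, and take their average. Then we round all the faces with one common
random threshold, which is the rounding behind the Lov\'asz extension
\cite{Lo}. A common threshold rounds the flow on every edge to a neighboring
integer without bias. The main point is that, averaged over the threshold,
it also loses no entropy.

The argument extends to other surfaces, for which we need some notation.
Suppose that $G$ is connected and cellularly embedded in a closed oriented
surface of genus $g$. Number the faces $0,1,\dots,n$, and let $L(e)$ and $R(e)$
be the faces to the left and to the right of $e$; they may coincide. Define
\begin{align}
(D\varphi)_e:=\varphi_{L(e)}-\varphi_{R(e)},\quad
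\varphi\in\mR^n,\quad \varphi_0:=0,\label{DD}
\end{align}
and set $\Gamma:=\mZ^E/D\mZ^n$. This is a lattice of rank $|V|-1+2g$
(see the proof of Theorem \ref{Main}). The class $[x]\in\Gamma$ records the
supply $\p x$ and $2g$ further integers, the periods of $x$. For
$c\in\Gamma$, put
$$
\widetilde N(c,\alpha,\beta):=
\sum_{[x]=c,\ \alpha\leq x\leq\beta}\ \prod_{e\in E}w_e(x_e).
$$
We prove the following.

\begin{theorem}\label{Main}
Let the edge weights be log-concave. Let $\alpha_j,\beta_j\in\mZ^E$ be such
that $\alpha:=\sum_jp_j\alpha_j$ and $\beta:=\sum_jp_j\beta_j$ belong to
$\mZ^E$.
\begin{enumerate}[(i)]
\item If $G$ is planar and $b,b_1,\dots,b_m\in\mZ^V$ satisfy
$b=\sum_jp_jb_j$, then
\begin{align}
N(b,\alpha,\beta)\geq\prod_{j=1}^mN(b_j,\alpha_j,\beta_j)^{p_j}.\label{M1}
\end{align}
Consequently, \eqref{BM} holds for every planar network.
\item If $G$ is connected and cellularly embedded in a closed oriented
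surface, and $c,c_1,\dots,c_m\in\Gamma$ satisfy $c=\sum_jp_jc_j$ in
$\Gamma\otimes\mR$, then
\begin{align}
\widetilde N(c,\alpha,\beta)\geq
\prod_{j=1}^m\widetilde N(c_j,\alpha_j,\beta_j)^{p_j}.\label{M2}
\end{align}
\end{enumerate}
\end{theorem}

In (i), the sources and sinks may be placed anywhere; they need not lie on a
common face. Part (ii) applies to every connected graph, since each one has
such an embedding. The proof occupies Section 2.

To state the consequence for tables, let $W=(W_{ik})$ be a nonnegative matrix.
Let $T(r,s;W)$ be the sum of $\prod_{i,k}W_{ik}^{x_{ik}}$ over the nonnegative
integer matrices $(x_{ik})$ with row sums $r$ and column sums $s$, where
$0^0:=1$.

\begin{theorem}\label{Tab}
Suppose that the bipartite graph with edge set $\{(i,k):W_{ik}>0\}$ is
planar. If the integer margins satisfy $(r,s)=\sum_jp_j(r_j,s_j)$, then
$$
T(r,s;W)\geq\prod_{j=1}^mT(r_j,s_j;W)^{p_j}.
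$$
\end{theorem}

\begin{proof}
Direct each edge from its row to its column, and apply Theorem
\ref{Main}(i) with $b=(r,-s)$ and $w_{(i,k)}(l)=W_{ik}^l1_{\{l\geq0\}}$.
\end{proof}

\begin{remark}\rm
Other weights give further instances of \eqref{BM} on planar graphs.
For $w_e=1_{\{0,1\}}$, the function $N$ counts orientations with prescribed
out-degrees. For Poisson weights, it is the transition function at a fixed
time of a compound Poisson process on $\mZ^V$ whose jumps move one unit along
an edge. For the Bessel weights $w_e(k)=I_k(J_e)$ with $J_e>0$, the ratio
$N(b)/N(0)$ is the correlation $\langle\cos\sum_vb_v\theta_v\rangle$ of the
ferromagnetic XY model. The Bessel weights are log-concave because they are
proportional to the law of a difference of two independent Poisson variables.
\end{remark}

\begin{remark}\rm
Theorem \ref{Tab} does not settle Barvinok's question for tables with full
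support and at least three rows and three columns, because $K_{3,3}$ is not
planar. For such tables we obtain only the inequality \eqref{M2} with
prescribed periods. It cannot simply be summed over the periods, since their
average need not be an integer vector.
\end{remark}

\section{Proof of Main Theorem}

We write $H$ for the Shannon entropy of a finitely supported probability
measure or of a random variable with such a law, with $0\log0:=0$. We also
write $\one:=(1,\dots,1)$. The first lemma expresses entropy as an integral
over pairs of points.

\begin{lemma}\label{Le21}
Let $q:(0,1)\to\mZ$ be nondecreasing with finitely many values, and let
$\tau$ be uniform on $(0,1)$. Then
\begin{align}
H(q(\tau))=\iint_{0<s<t<1}\frac{1_{\{q(s)\neq q(t)\}}}{t-s}\,\dif s\,\dif t.
\label{Ent}
\end{align}
\end{lemma}

\begin{proof}
The level sets of $q$ are intervals. Let $\ell_1,\dots,\ell_K$ be their
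lengths, so that $\sum_k\ell_k=1$. For $r\in(0,1)$, the set of
$s\in(0,1-r)$ with $q(s)\neq q(s+r)$ has measure
$$
(1-r)-\sum_k(\ell_k-r)_+=\sum_k\big[\ell_k(1-r)-(\ell_k-r)_+\big].
$$
For $\ell\in(0,1]$,
$$
\int_0^1\frac{\ell(1-r)-(\ell-r)_+}{r}\,\dif r
=\int_0^\ell(1-\ell)\,\dif r+\ell\int_\ell^1\frac{1-r}{r}\,\dif r
=-\ell\log\ell,
$$
and the integral on the left vanishes for $\ell=0$. After the substitution
$t=s+r$, the right side of \eqref{Ent} is therefore
$-\sum_k\ell_k\log\ell_k$.
\end{proof}

The second lemma is the standard property of rounding with a common
threshold.

\begin{lemma}\label{Le22}
Let $y,z\in\mR$, and write $y-z=k+\theta$ with $k\in\mZ$ and
$\theta\in[0,1)$. If $u$ is uniform on $[0,1)$, then
$\lfloor y+u\rfloor-\lfloor z+u\rfloor$ equals $k$ with probability
$1-\theta$ and $k+1$ with probability $\theta$. In particular, for $y\geq z$,
\begin{align}
\int_0^11_{\{\lfloor y+u\rfloor\neq\lfloor z+u\rfloor\}}\,\dif u
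=\min\{1,y-z\}.\label{Sep}
\end{align}
\end{lemma}

\begin{proof}
The difference $\lfloor y+u\rfloor-\lfloor z+u\rfloor$ is an integer at
distance less than $1$ from $y-z$, so it belongs to $\{k,k+1\}$. Since
$\int_0^1\lfloor y+u\rfloor\,\dif u=y$, and likewise for $z$, its mean is
$k+\theta$. This determines its law. Formula \eqref{Sep} follows by treating
the cases $k=0$ and $k\geq1$ separately.
\end{proof}

Theorem \ref{Main} will be deduced from the following result on $\mZ^n$,
in which no convexity is assumed.

\begin{theorem}\label{Th2}
Let $n\geq0$.
\begin{enumerate}[(i)]
\item Any finitely supported probability measures $\mu_1,\dots,\mu_m$ on
$\mZ^n$ admit a coupling $(X_1,\dots,X_m)$ such that
\begin{align}
\int_0^1H\Big(\Big\lfloor\sum_jp_jX_j+u\one\Big\rfloor\Big)\,\dif u
\geq\sum_jp_jH(\mu_j).\label{E1}
\end{align}
\item Let $f_1,\dots,f_m,h:\mZ^n\to[0,\infty)$ have finite supports. Suppose
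that, whenever $f_j(x_j)>0$ for all $j$,
\begin{align}
\sum_jp_j\log f_j(x_j)\leq
\int_0^1\log h\Big(\Big\lfloor\sum_jp_jx_j+u\one\Big\rfloor\Big)\,\dif u.
\label{Hyp}
\end{align}
Then
\begin{align}
\prod_j\Big(\sum_{x\in\mZ^n}f_j(x)\Big)^{p_j}\leq\sum_{x\in\mZ^n}h(x).
\label{E2}
\end{align}
\end{enumerate}
\end{theorem}

The integrands in \eqref{E1} and \eqref{Hyp} are step functions of $u$ with
finitely many steps, and $\log0:=-\infty$. For $m=2$ and $p_1=p_2=\frac12$,
part (ii) is \eqref{KL} with $k=h$. For $n=0$ the lattice is a single point
and both parts are trivial.

\subsection{The case $n=1$}
Let $q_j$ be the quantile function of $\mu_j$, that is,
$$
q_j(t):=\min\big\{k\in\mZ:\mu_j((-\infty,k])\geq t\big\},\quad t\in(0,1).
$$
With a single variable $\tau$, uniform on $(0,1)$, we use the monotone
coupling
\begin{align}
X_j:=q_j(\tau),\quad j=1,\dots,m.\label{Co}
\end{align}
Put $q:=\sum_jp_jq_j$. The jumps of $\lfloor q+u\rfloor$ are spaced as evenly
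as their mean intensity $\dif q$ allows. The principle that such even spacing
is extremal goes back to Hajek \cite{Ha}. In our situation, Lemma \ref{Le21}
gives a direct proof.

\begin{proof}[Proof of Theorem \ref{Th2}(i) for $n=1$]
For every $u$, the function $\lfloor q+u\rfloor$ is nondecreasing and takes
finitely many integer values. By Lemma \ref{Le21}, Tonelli's theorem and
\eqref{Sep},
\begin{align}
\int_0^1H\big(\lfloor q(\tau)+u\rfloor\big)\,\dif u
=\iint_{0<s<t<1}\frac{\min\{1,q(t)-q(s)\}}{t-s}\,\dif s\,\dif t.\label{E3}
\end{align}
The function $\min\{1,\cdot\}$ is concave, and $q_j(t)-q_j(s)$ is a
nonnegative integer for $s<t$. Hence
$$
\min\{1,q(t)-q(s)\}\geq\sum_jp_j\min\{1,q_j(t)-q_j(s)\}
=\sum_jp_j1_{\{q_j(s)\neq q_j(t)\}}.
$$
Inserting this into \eqref{E3} and applying Lemma \ref{Le21} to each $q_j$
gives \eqref{E1}.
\end{proof}

\subsection{General $n$}
We now couple the coordinates one after another. The coupling does not depend
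on $u$, and the chain rule for entropy is used at each fixed $u$. For this
reason the same threshold can serve for all the coordinates.

\begin{proof}[Proof of Theorem \ref{Th2}]
(i) Let $n\geq2$ and assume the assertion in dimension $n-1$. Write
$$
\mu_j(y,z)=\nu_j(y)\,\kappa_j(z\,|\,y),\quad (y,z)\in\mZ^{n-1}\times\mZ,
$$
where $\nu_j$ is the marginal on $\mZ^{n-1}$. For $\nu_j(y)>0$, let
$q_j(\cdot\,|\,y)$ be the quantile function of $\kappa_j(\cdot\,|\,y)$.
Let $\mathbf Y=(Y_1,\dots,Y_m)$ be the coupling of $\nu_1,\dots,\nu_m$ given by
the induction hypothesis. Take $\tau$ uniform on $(0,1)$ and independent of
$\mathbf Y$, and set
$$
Z_j:=q_j(\tau\,|\,Y_j),\qquad X_j:=(Y_j,Z_j).
$$
Then $X_j$ has law $\mu_j$. For $u\in[0,1)$, define
$$
A^u:=\Big\lfloor\sum_jp_jY_j+u\one\Big\rfloor,\qquad
B^u:=\Big\lfloor\sum_jp_jZ_j+u\Big\rfloor.
$$
For fixed $u$, the vector $A^u$ is a function of $\mathbf Y$. Since
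conditioning does not increase entropy,
\begin{align}
H(A^u,B^u)=H(A^u)+H(B^u\,|\,A^u)\geq H(A^u)+H(B^u\,|\,\mathbf Y).\label{E4}
\end{align}
By the choice of $\mathbf Y$,
\begin{align}
\int_0^1H(A^u)\,\dif u\geq\sum_jp_jH(Y_j).\label{E5}
\end{align}
Given $\mathbf Y=\mathbf y=(y_1,\dots,y_m)$, the variables $Z_1,\dots,Z_m$ form
the monotone coupling \eqref{Co} of the measures $\kappa_j(\cdot\,|\,y_j)$.
The case $n=1$ therefore gives
\begin{align}
\int_0^1H(B^u\,|\,\mathbf Y)\,\dif u
&=\sum_{\mathbf y}\mP(\mathbf Y=\mathbf y)
\int_0^1H(B^u\,|\,\mathbf Y=\mathbf y)\,\dif u\nonumber\\
&\geq\sum_{\mathbf y}\mP(\mathbf Y=\mathbf y)
\sum_jp_jH\big(\kappa_j(\cdot\,|\,y_j)\big)
=\sum_jp_jH(Z_j\,|\,Y_j).\label{E6}
\end{align}
Integrate \eqref{E4} in $u$ and use \eqref{E5}, \eqref{E6} and
$H(Y_j)+H(Z_j\,|\,Y_j)=H(\mu_j)$. This yields \eqref{E1}.

\smallskip
(ii) We may assume that $S_j:=\sum_xf_j(x)>0$ for every $j$. Apply (i) to
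$\mu_j:=f_j/S_j$, and put $X^u:=\lfloor\sum_jp_jX_j+u\one\rfloor$. By the
definition of $\mu_j$,
$$
\log S_j=\mE\log f_j(X_j)+H(\mu_j).
$$
Let $\rho_u$ be the law of $X^u$. Jensen's inequality gives, for every $u$,
$$
\mE\log h(X^u)+H(X^u)=\mE\log\frac{h(X^u)}{\rho_u(X^u)}\leq\log\sum_xh(x).
$$
Combining these two relations with \eqref{Hyp} and \eqref{E1}, we find
$$
\sum_jp_j\log S_j\leq\int_0^1\big[\mE\log h(X^u)+H(X^u)\big]\,\dif u
\leq\log\sum_xh(x),
$$
which is \eqref{E2}.
\end{proof}

\vspace{3mm}

\begin{proof}[Proof of Theorem \ref{Main}]
We prove (ii) first.

The dual graph of the embedding is connected and has $n+1$ vertices. Choose a
spanning tree of it, and let $E_0\subset E$ be the corresponding set of $n$
edges. A potential with $\varphi_0=0$ is determined by its increments along
this tree, and these increments can be prescribed freely. Thus
$\varphi\mapsto(D\varphi)|_{E_0}$ is a bijection from $\mZ^n$ onto
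$\mZ^{E_0}$. It follows that $D$ is injective, and that every class
$\gamma\in\Gamma$ has a unique representative $\sigma(\gamma)\in\mZ^E$
vanishing on $E_0$. The map $\sigma$ is additive and identifies $\Gamma$ with
$\mZ^{E\setminus E_0}$, whose rank is $|E|-n=|V|-1+2g$ by Euler's formula.
Put $a_j:=\sigma(c_j)$ and $a:=\sigma(c)$. Since $\sigma$ extends linearly to
$\Gamma\otimes\mR$,
\begin{align}
\sum_jp_ja_j=a\in\mZ^E.\label{Base}
\end{align}

For $\varphi\in\mZ^n$, define
\begin{align*}
f_j(\varphi)&:=1_{\{\alpha_j\leq a_j+D\varphi\leq\beta_j\}}
\prod_ew_e\big((a_j+D\varphi)_e\big),\\
h(\varphi)&:=1_{\{\alpha\leq a+D\varphi\leq\beta\}}
\prod_ew_e\big((a+D\varphi)_e\big).
\end{align*}
As $D$ is injective, these functions have finite supports, and
\begin{align}
\sum_\varphi f_j(\varphi)=\widetilde N(c_j,\alpha_j,\beta_j),\qquad
\sum_\varphi h(\varphi)=\widetilde N(c,\alpha,\beta).\label{Sum}
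\end{align}

We check \eqref{Hyp}. Let $\varphi^1,\dots,\varphi^m\in\mZ^n$ satisfy
$f_j(\varphi^j)>0$ for all $j$, and set
$$
x^j:=a_j+D\varphi^j,\qquad \bar\varphi:=\sum_jp_j\varphi^j,\qquad
\bar x:=\sum_jp_jx^j.
$$
Then $\alpha\leq\bar x\leq\beta$, and $\bar x=a+D\bar\varphi$ by
\eqref{Base}. For $u\in[0,1)$, let
$$
y^u:=a+D\lfloor\bar\varphi+u\one\rfloor\in\mZ^E.
$$
Because $\lfloor0+u\rfloor=0$, rounding is compatible with the convention
$\varphi_0=0$ in \eqref{DD}. So for every edge, including those on the
boundary of face $0$,
$$
y^u_e=a_e+\lfloor\bar\varphi_{L(e)}+u\rfloor-\lfloor\bar\varphi_{R(e)}+u\rfloor.
$$
Since $a_e$ is an integer, Lemma \ref{Le22} shows that, for almost every $u$,
\begin{align}
y^u_e\in\big\{\lfloor\bar x_e\rfloor,\lceil\bar x_e\rceil\big\},
\qquad\text{and that}\qquad\int_0^1y^u_e\,\dif u=\bar x_e.\label{Rd}
\end{align}
The vectors $\alpha$ and $\beta$ are integral, so \eqref{Rd} gives
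$\alpha\leq y^u\leq\beta$.

Let $K_e\subset\mR$ be the convex hull of the support of $w_e$, and let
$\psi_e:K_e\to\mR$ be the piecewise linear interpolation of $\log w_e$.
By \eqref{LC}, $\psi_e$ is concave. Each $x^j_e$ lies in $K_e$, and hence so
does $\bar x_e$. The finite endpoints of $K_e$ are integers, so $K_e$ contains
the interval $[\lfloor\bar x_e\rfloor,\lceil\bar x_e\rceil]$, on which
$\psi_e$ is affine. By \eqref{Rd} and concavity,
$$
\int_0^1\log w_e(y^u_e)\,\dif u=\psi_e(\bar x_e)
\geq\sum_jp_j\log w_e(x^j_e).
$$
Summing over $e\in E$ gives \eqref{Hyp}. Now \eqref{M2} follows from Theorem
\ref{Th2}(ii) and \eqref{Sum}.

\smallskip
We turn to (i). Both sides of \eqref{M1} factor over the connected components
of $G$, and an isolated vertex is a trivial case. We may therefore assume that
$G$ is connected and embedded in the sphere. We may also assume that each
$b_j$ has coordinate sum zero, for otherwise the right side of \eqref{M1}
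vanishes. Then $b$ has coordinate sum zero as well.

On the sphere, the integer circulations are exactly the integer combinations
of face boundaries, because the first homology group is trivial. In other
words,
$$
\{x\in\mZ^E:\p x=0\}=D\mZ^n.
$$
Since $G$ is connected, $\p$ therefore induces an isomorphism from $\Gamma$
onto the lattice of vectors in $\mZ^V$ with coordinate sum zero. Let $c$ and
$c_j$ be the preimages of $b$ and $b_j$. Then $c=\sum_jp_jc_j$ in
$\Gamma\otimes\mR$, and \eqref{M2} becomes \eqref{M1}.

Finally, apply \eqref{M1} with all lower capacities equal to $-M$ and all
upper capacities equal to $M$. Letting $M\to\infty$ through the integers,
we obtain \eqref{BM} by monotone convergence.
\end{proof}

\end{document}
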